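\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\miss}{\operatorname{miss}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{The Computational Cost of Passing a Forecast Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an expert who knows nothing about the process she forecasts and faces an efficient test that rarely rejects the truth. She can pass by randomizing, but Fortnow and Vohra showed that doing so can be $\PSPACE$-hard. How much harder can it be? If the test reads only the forecasts actually issued, polynomial space suffices, so their bound is tight. If the test may also ask about histories that did not occur, polynomial space still suffices up to any inverse-polynomial loss in the probability of passing. Beyond that accuracy the answer changes. We construct a deterministic polynomial-time test that consults one counterfactual history and rejects the truth with probability at most $2^{-n^{c}}$ over $n$ periods. An ignorant expert can essentially match this error in exponential time. Unless $\PSPACE=\EXP$, she cannot achieve error $2^{-n^{c'}}$ in polynomial space for any $c'>0$.
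\end{abstract}

\maketitle

\section{Introduction}

A regulator who receives a bank's risk model wants to know whether the bank understands the risks it reports. He can compare the model with the data as they arrive. He can also ask what the model would have predicted had events gone differently. Whichever procedure he uses, it should rarely reject a correct model. \citet{Sandroni} showed that this requirement has a troubling consequence. If a test with a finite horizon rejects the truth with probability at most $\epsilon$, then an expert with no knowledge of the process can randomize so that she is rejected with probability at most $\epsilon$ on every sequence of outcomes.

The proof uses the minimax theorem in a very large game, and an expert may be unable to compute the strategy it provides. \citet{FortnowVohra} made this objection precise. They constructed a linear-time test that an ignorant expert can pass only by solving $\PSPACE$-hard problems. Their theorem is a lower bound, while solving the minimax problem directly takes at least exponential time. Is polynomial space the most that an efficient test can demand?

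We show that the answer depends on what the tester may ask and on how small a failure probability the expert needs. We first consider \emph{prequential} tests, which read only the realized outcomes and the forecasts issued along them. Every efficient test of this kind can be passed in polynomial space, with no loss beyond the rounding of forecasts (Theorem~\ref{thm:preq}). The strategy is that of \citet{VovkShafer}; our observation is that it needs little memory. Hence the bound of Fortnow and Vohra cannot be improved within their class of tests.

We next allow the tester to query the expert's theory at any history. Backward induction no longer applies, because the verdict on one path depends on forecasts made on others. Nevertheless, the expert can come within $\delta$ of the truth's error using space polynomial in the horizon and in $1/\delta$ (Theorem~\ref{thm:mw}). For exponentially small $\delta$, the same strategy runs in exponential time.

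Our main result (Theorem~\ref{thm:hard}) shows that this last cost cannot be brought down to polynomial space unless $\PSPACE=\EXP$. A single counterfactual history is enough for the tester to make the expert carry out an exponentially long computation. The conclusion does not rest on asking her to match the truth's error precisely. The truth is rejected with probability at most $2^{-n^c}$, and the hardness persists when she is content with $2^{-n^{c'}}$ for an arbitrarily small $c'>0$.

The difficulty is that an expert can hedge. She need not assert the correct result of any computational step. It is enough to give it a tiny probability, alongside exponentially many false results. Our test therefore treats her theory as a table of long lists. Whenever the lists for one stage contain the truth, Nature can prove a true statement about the next stage, and the expert is rejected if she omitted it. A low-degree test prevents the false entries from supporting false proofs. To be safe on every sequence, she must include the truth at stage after stage.

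Section~\ref{sec:model} sets up the model. Section~\ref{sec:upper} gives the two upper bounds and an application, and Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:concl} concludes. Complete proofs are in Appendix~\ref{app}.

\section{The testing game}\label{sec:model}

An expert (she) forecasts a binary sequence $s=(s_1,\dots,s_n)$ for a tester (he). Forecasts lie in the grid
\[
G=\{0,\,2^{-m},\,2\cdot 2^{-m},\dots,1\},
\]
where the precision $m=m(n)\ge1$ is polynomially bounded and efficiently computable. The reader may take $m=n$.

A \emph{theory} is a map $f$ from binary histories of length less than $n$ to $G$. The number $f(h)$ is the probability that the outcome following $h$ equals one. For strings $h$ and $u$, let $P_f(u\mid h)$ be the product of the probabilities that $f$ gives to the successive bits of $u$ after $h$. This is defined even if $h$ has probability zero. We write $P_f$ for the induced distribution on $\{0,1\}^n$.

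The expert submits a theory before the first period. After period $n$, the tester rejects it with probability $r(f,s)$.

\begin{definition}
A test $r$ \emph{accepts the truth with error $\epsilon$} if, for every theory $f$,
\begin{equation}\label{eq:truth}
\sum_{s}P_f(s)\,r(f,s)\le\epsilon .
\end{equation}
It is \emph{efficient} if it is implemented by a randomized polynomial-time algorithm that reads $s$ and may query $f$. It is \emph{prequential} if this algorithm queries $f$ only at prefixes of $s$.
\end{definition}

A query at any other history is \emph{counterfactual}. For an efficient test, $r(f,s)$ is a dyadic rational with polynomially many digits. It can be computed exactly in polynomial space, given access to $f$, by enumerating the tester's coins. Our upper bounds use efficiency only in this way.

\begin{example}
The test that rejects when $P_f(s)\le\epsilon2^{-n}$ is prequential. Now let $s'$ be obtained from $s$ by reversing its first outcome. The test that rejects when $P_f(s)\le\epsilon P_f(s')$ consults one counterfactual history. Summing either inequality over the rejected sequences gives \eqref{eq:truth}. For $\epsilon<1$, both tests are passed by always forecasting $1/2$.
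\end{example}

\textbf{Ignorant strategies:} An ignorant expert draws a uniform seed $\omega$ of polynomial length and submits a theory $f_\omega$. The outcomes do not depend on her seed.

\begin{definition}
The \emph{failure probability} of a strategy $(f_\omega)$ is
\[
\max_{s\in\{0,1\}^n}\E_\omega\, r(f_\omega,s).
\]
The space and time of the strategy are those of a deterministic algorithm that computes $f_\omega(h)$ from $(1^n,\omega,h)$.
\end{definition}

The maximum over sequences bounds the probability of rejection under every distribution that Nature might use. We place no computational restriction on Nature.

\section{Passing in polynomial space}\label{sec:upper}

We begin with prequential tests, then allow counterfactual queries, and finally apply the first result to tests with little memory.

\subsection{Prequential tests}

\begin{theorem}\label{thm:preq}
Let $r$ be an efficient prequential test that accepts the truth with error $\epsilon$. There is a polynomial-space strategy with failure probability at most $\epsilon+n2^{-m}$.
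\end{theorem}

\begin{proof}[Proof sketch]
For each record of past forecasts and outcomes, consider the largest probability of rejection when all remaining outcomes are drawn according to the remaining forecasts. Initially this value is at most $\epsilon$. In each period the expert mixes between two adjacent forecasts so that, whichever outcome occurs, the expected value rises by at most $2^{-m}$. The value is defined by a recursion of depth $n$ and can be recomputed whenever it is needed.
\end{proof}

Together with the lower bound of \citet{FortnowVohra}, Theorem~\ref{thm:preq} identifies polynomial space as the worst-case cost of passing an efficient prequential test.

\subsection{Counterfactual tests}

For a general test, the expert must choose her forecasts on all paths together. She can still exploit \eqref{eq:truth}. If the sequences on which she has done badly are collected into a distribution, then announcing that distribution does well on them on average.

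\begin{theorem}\label{thm:mw}
Let $r$ be an efficient test that accepts the truth with error $\epsilon$, and let $\delta=2^{-i}$ with $1\le i\le\poly(n)$. There is a strategy with failure probability at most $\epsilon+n2^{-m}+\delta$. It can be computed in space $\poly(n,1/\delta)$. It can also be computed in time $2^{\poly(n)}$.
\end{theorem}

\begin{proof}[Proof sketch]
We run multiplicative weights over the $2^n$ sequences and use the normalized weights as the next theory. After $O(n/\delta^2)$ rounds, a uniformly chosen theory among those generated has the stated guarantee. The theories are too large to store, but each can be recomputed from its predecessors, and the depth of this recursion is the number of rounds.
\end{proof}

Thus counterfactual queries give the tester no additional power when the expert tolerates an inverse-polynomial loss.

\subsection{Application: tests with bounded memory}

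Many practical tests keep only a few counters. Say that a prequential test has \emph{$M$ states} if it is a deterministic machine with states $1,\dots,M$ that updates its state in polynomial time from the date, the forecast and the outcome, and reads its verdict from its final state.

\begin{proposition}\label{prop:memory}
Suppose that such a test accepts the truth with error $\epsilon$. For $n2^{-m}\le\delta<1$, it can be passed with failure probability at most $\epsilon+\delta$ in time $\poly(n,M,1/\delta)$.
\end{proposition}

For instance, a calibration test that records how often each of $B$ forecast bins was used, and how often the event then occurred, has at most $(n+1)^{2B}$ states. With $B$ fixed it can be passed in polynomial time, whatever rule it applies to these counts, provided that it accepts the truth.

\section{A test that forces an exponential computation}\label{sec:lower}

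We now show that the space bound in Theorem~\ref{thm:mw} cannot be made polynomial in $n$ and $\log(1/\delta)$, unless $\PSPACE=\EXP$.

\begin{theorem}\label{thm:hard}
There are a constant $c>0$ and a deterministic efficient test with the following properties.
\begin{enumerate}
\item Its counterfactual queries all lie along a single history.
\item It accepts the truth with error at most $2^{-n^c}$ for all large $n$.
\item If, for some $c'>0$, a polynomial-space strategy has failure probability at most $2^{-n^{c'}}$ for all large $n$, then $\PSPACE=\EXP$.
\end{enumerate}
\end{theorem}

When $m\ge n$ and $c'<c$, Theorem~\ref{thm:mw} provides an exponential-time strategy with the failure probability in part (3). It also provides, for every fixed $k$, a polynomial-space strategy with failure probability at most $n^{-k}$ for large $n$. The obstacle in Theorem~\ref{thm:hard} is therefore computational, and it arises only below inverse-polynomial error.

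\subsection{Encoding a computation}

An \emph{instance} $x$ describes a Boolean circuit that maps $g\in\{0,1\}^\ell$ to two strings $a(g),b(g)\in\{0,1\}^\ell$, where $\ell\ge3$. We identify these strings with the integers $0,\dots,N-1$, where $N=2^\ell$. Define recursively
\[
w(g)=\begin{cases}1-w(a(g))\,w(b(g))&\text{if }a(g)<g\text{ and }b(g)<g,\\ 1&\text{otherwise.}\end{cases}
\]
So $x$ is a succinct description of a circuit with $N$ gates, each a NAND gate or the constant one. Deciding whether $w(N-1)=1$ is $\EXP$-complete \citep[Chapter 20]{PapBook}. We use an encoding that can be padded to any greater length. Write $d$ for the length of $x$, so that $\ell\le d$.

Let $\F$ be a field of characteristic two, specified below. For $g,z\in\F^\ell$ put
\[
\eq(g,z)=\prod_{i=1}^\ell\bigl(g_iz_i+(1-g_i)(1-z_i)\bigr).
\]
For $0\le t\le N$, the first $t$ gates are encoded by the multilinear polynomial
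\[
W_t(z)=\sum_{g<t}w(g)\eq(g,z).
\]
On $\{0,1\}^\ell$, it equals $w(g)$ if $g<t$ and zero otherwise. In particular $W_0=0$, and for $t\ge1$,
\begin{equation}\label{eq:step}
W_t(z)=W_{t-1}(z)+\bigl(1-W_{t-1}(a(t-1))\,W_{t-1}(b(t-1))\bigr)\eq(t-1,z).
\end{equation}
One value of $W_t$ is thus determined by three values of $W_{t-1}$.

\subsection{Verification from lists}

Set
\[
\Lambda=2^{d+1},\qquad \kappa=2^{d+4},\qquad \gamma=2^{-2d-5}.
\]
A \emph{list table} $H$ assigns to each $z\in\F^\ell$ a set $H(z)\subseteq\F$ with at most $\Lambda$ elements. For uniform $z$, define
\[
\miss_t(H)=\Pr_z[W_t(z)\notin H(z)].
\]
The next lemma says that a table which contains the truth can certify it, no matter what else the table contains.

\begin{lemma}\label{lem:protocol}
One can choose $\F$, with $|\F|\ge\kappa$ and $\log|\F|=O(d)$, so that the following holds. There is a public-coin protocol whose inputs are $x$, a stage $t\in\{0,\dots,N\}$, and three claims $W_t(y_i)=v_i$, with $y_i\in\F^\ell$ and $v_i\in\F$. Its verifier runs in time $\poly(d)$ and makes one membership query to a list table $H$.
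\begin{enumerate}
\item If the claims are true, there is a deterministic prover, not depending on $H$, who is accepted with probability at least $1-\miss_t(H)-1/\kappa$.
\item If some claim is false, then for every $H$ every prover is accepted with probability at most $\gamma$.
\end{enumerate}
\end{lemma}

Messages and coins occupy fixed positions in the transcript, and every binary string of the right length is a transcript.

\subsection{The test}\label{sec:test}

The tester reads the outcome sequence as
\[
s=(x,\ t,\ z,\ v,\ \pi,\ \text{unused bits}).
\]
Here $x$ has $d$ bits, $t\in\{1,\dots,N\}$ is written in $\ell$ bits, $z\in\F^\ell$ and $v\in\F$. The string $\pi$ is a purported proof that $W_t(z)=v$. It begins with a prover's message giving values for $W_{t-1}(a(t-1))$ and $W_{t-1}(b(t-1))$. By \eqref{eq:step}, these values and $v$ determine a claimed value of $W_{t-1}(z)$. The rest of $\pi$ is a transcript of the protocol in Lemma~\ref{lem:protocol} for these three claims about $W_{t-1}$.

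For an absolute integer $K_0$, all these blocks together have length at most $d^{K_0}$. At horizon $n$ the tester uses $d=\lfloor n^{1/K_0}\rfloor$. He accepts if $x$ is not a valid instance.

For a given $x$, the expert's theory defines the list tables
\[
H^f_0(z)=\{0\},\qquad
H^f_t(z)=\{v\in\F:P_f(v\mid x,t,z)\ge1/\Lambda\}\quad(1\le t\le N).
\]
Let $J$ be the number of coin bits in $\pi$. Let $C_f(\pi)$ be the product, over these $J$ positions, of the probability that $f$ gives to the realized bit after the preceding part of $s$. The tester \textbf{rejects} if and only if all three of the following conditions hold:
\begin{enumerate}
\item[(a)] $v\notin H^f_t(z)$;
\item[(b)] the verifier accepts $\pi$ using the table $H^f_{t-1}$;
\item[(c)] $C_f(\pi)\le\kappa2^{-J}$.
\end{enumerate}
In words, the expert is rejected if she all but ruled out a statement, that statement was then proved, and her own theory does not regard the verifier's coins as rigged. Conditions (a) and (c) use only issued forecasts. The membership query in (b) uses forecasts along one counterfactual history, of the form $(x,t-1,z',v')$.

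\begin{proof}[Proof sketch of Theorem~\ref{thm:hard}]
Suppose first that the theory is correct. A true statement that satisfies (a) is unlikely by definition. A false statement is unlikely to satisfy both (b) and (c), by the soundness of the protocol.

Now consider an ignorant expert. Nature can choose a random $z$, announce $W_t(z)$, and prove it honestly with fair coins. The expert is then rejected with probability at least
\[
\miss_t(H_t^f)-\miss_{t-1}(H_{t-1}^f)-2/\kappa .
\]
These lower bounds telescope. If her failure probability is at most $1/(8N)$, one of her theories lists most values of $W_N$. A polynomial-space machine can use that theory to verify the output of the circuit.
\end{proof}

\section{Related Literature}\label{sec:lit}

\textbf{Manipulability of tests:} \citet{FosterVohra} showed that calibration can be achieved without knowledge of the process, and \citet{Sandroni} extended this to every finite-horizon test that accepts the truth. \citet{OS} and \citet{Shmaya} study infinite horizons. \citet{DF} show that there are then tests which use the entire theory and cannot be manipulated in this way. At a finite horizon all tests can be manipulated, and our results locate the benefit of counterfactual access in the cost of doing so. The strategy in Theorem~\ref{thm:preq} is the supermartingale construction of \citet{VovkShafer}, with the mixing of adjacent forecasts found in \citet{Foster} and \citet{FosterHart}. Its space bound is the usual one for games against nature \citep{PapGames}. We have not seen the resulting upper bound stated, but we claim no new technique for it.\\

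\textbf{Computation and forecast testing:} The closest paper is \citet{FortnowVohra}, from which we take the idea of embedding an interactive proof in the outcome sequence. To our knowledge, their $\PSPACE$-hardness was the strongest lower bound for an efficient test. \citet{HuShmaya} consider computability instead of complexity. \citet{CLP} show that if Nature is itself a polynomial-time algorithm, an efficient ignorant expert can pass in their basic model. This does not conflict with Theorem~\ref{thm:hard}, whose adversarial sequences contain the results of long computations. \citet{OI} distinguish tests by their access to a predictor and prove hardness under oracle access, in a model where the predictor is learned from samples. Theorem~\ref{thm:mw} uses the algorithm of \citet{FS}. Related iterative constructions appear in \citet{CLP} and \citet{OI}, and \citet{JJUW} use few rounds of multiplicative weights to obtain a polynomial-space bound.\\

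\textbf{Probabilistic proof systems:} Lemma~\ref{lem:protocol} is an interactive PCP in the sense of \citet{KR}. It is assembled from the sum-check protocol \citep{LFKN}, the verification of exponential computations by \citet{BFL}, and low-degree testing with small soundness error \citep{RS,AS,MR}. Proofs that are updated one computational step at a time appear in \citet{NPR}. Our contribution is the reduction. It reads a theory as a list table, and uses one stage of that table to force the next, with losses that add instead of multiplying.

\section{Conclusion}\label{sec:concl}

An efficient test that sees only issued forecasts can make an ignorant expert solve $\PSPACE$-hard problems, and it can demand no more than polynomial space. Counterfactual queries do not change this at inverse-polynomial accuracy. At error $2^{-n^{c'}}$, one counterfactual history makes passing $\EXP$-hard under polynomial-space reductions, and exponential time is always enough.

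Two questions remain. Our reduction searches over seeds and provers, and we do not know whether it can be replaced by a randomized polynomial-time reduction with the same gap between the two error probabilities. We also do not know what happens if the tester can only draw samples from the theory, without reading its probabilities.

\appendix
\section{Omitted Results and Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:preq}}

A \emph{record} is a list $h=(p_1,s_1,\dots,p_t,s_t)$ of forecasts and outcomes. Since the test is prequential, a record with $t=n$ determines the rejection probability; call it $V(h)$. For $t<n$, put
\[
V(h)=\max_{p\in G}\bigl\{pV(h,p,1)+(1-p)V(h,p,0)\bigr\}.
\]
Always forecasting a maximizer defines a theory $f$ with $\sum_sP_f(s)r(f,s)=V(\varnothing)$. Hence $V(\varnothing)\le\epsilon$.

Fix $h$ and let $D(p)=V(h,p,1)-V(h,p,0)\in[-1,1]$. For $y\in\{0,1\}$,
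\begin{equation}\label{eq:onestep}
V(h,p,y)\le V(h)+(y-p)D(p).
\end{equation}
If $D(0)\le0$, the expert forecasts $0$. Otherwise, if $D(1)\ge0$, she forecasts $1$. In both cases the last term of \eqref{eq:onestep} is nonpositive.

In the remaining case, take the first adjacent pair $p$ and $p'=p+2^{-m}$ with $D(p)>0\ge D(p')$. Choose $\lambda\in[0,1]$ with $\lambda D(p)+(1-\lambda)D(p')=0$. If she forecasts $p$ with probability $\lambda$ and $p'$ otherwise, the last term of \eqref{eq:onestep} has expectation
\[
2^{-m}(1-\lambda)|D(p')|=2^{-m}\frac{D(p)\,|D(p')|}{D(p)+|D(p')|}\le2^{-m-1}
\]
for either $y$. Rounding $\lambda$ down to a multiple of $2^{-m-2}$ adds at most $2^{-m-1}$. On every fixed sequence, the expectation of $V$ therefore rises by at most $2^{-m}$ per period. The failure probability is at most $\epsilon+n2^{-m}$.

The seed consists of $m+2$ bits for each period, and $f_\omega$ is evaluated at a history by replaying the rule along it. Each value of $V$ is a dyadic rational with polynomially many digits. It is computed by a recursion of depth $n$ that loops over $G$ at each level. This takes polynomial space.\qed

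\subsection{Proof of Theorem~\ref{thm:mw}}

Put $\epsilon'=\epsilon+n2^{-m}$. We may assume $\epsilon'\le1$. Let $\eta=\delta/2$, and let $K$ be the least power of two that is at least $8n/\delta^2$. Define recursively
\[
u_k(s)=\prod_{j<k}\bigl(1+\eta\,r(f_j,s)\bigr),\qquad
\mu_k(s)=\frac{u_k(s)}{\sum_{s'}u_k(s')},
\]
where $f_k$ is obtained by rounding the conditional probabilities of $\mu_k$ down to $G$. The expert submits $f_k$ for a uniform $k\in\{1,\dots,K\}$.

A period-by-period coupling shows that $\mu_k$ and $P_{f_k}$ are within $n2^{-m}$ in total variation. By \eqref{eq:truth}, $\sum_s\mu_k(s)r(f_k,s)\le\epsilon'$. The total weight is thus multiplied by at most $e^{\eta\epsilon'}$ in each round. Since $1+\eta\rho\ge(1+\eta)^\rho$ for $\rho\in[0,1]$, every $s$ satisfies
\[
(1+\eta)^{\sum_{k\le K}r(f_k,s)}\le u_{K+1}(s)\le2^ne^{K\eta\epsilon'}.
\]
Taking logarithms and using $\ln(1+\eta)\ge\eta/(1+\eta)$ gives
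\[
\frac1K\sum_{k\le K}r(f_k,s)\le(1+\eta)\Bigl(\frac n{K\eta}+\epsilon'\Bigr)\le\epsilon'+\eta+\frac{2n}{K\eta}\le\epsilon'+\delta .
\]

Each $u_k(s)$ has $K\poly(n)$ digits. To compute $f_k(h)$, enumerate the sequences extending $h$ and add their weights exactly. To compute a weight, simulate the test on each $f_j$ with $j<k$, answering its queries by recursive calls. The recursion has depth at most $K$, and each level uses $K\poly(n)$ space. This proves the space bound. Alternatively, storing all the theories and weights takes time $2^{\poly(n)}\poly(K)=2^{\poly(n)}$.\qed

\subsection{Proof of Proposition~\ref{prop:memory}}

Let $m'=\lceil\log_2(n/\delta)\rceil\le m$. Theories with precision $m'$ are also theories with precision $m$, so \eqref{eq:truth} holds for them. Apply the proof of Theorem~\ref{thm:preq} on this coarser grid, which has $O(n/\delta)$ points. The value $V(h)$ depends only on the date and the state of the machine. Backward induction computes all these values exactly in time $\poly(n,M,1/\delta)$.\qed

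\subsection{Tools for Lemma~\ref{lem:protocol}}

Degree always means total degree. We use three standard results.

\emph{Schwartz--Zippel.} A nonzero polynomial of degree at most $D$ vanishes at a uniform point with probability at most $D/|\F|$.

\emph{Sum-check} \citep{LFKN}. There is a public-coin protocol for a claim $\sum_{u\in\{0,1\}^k}S(u)=\sigma$, where $S$ has degree at most $D$. Its verifier runs in time $\poly(k,D,\log|\F|)$ and does not evaluate $S$. It either rejects, or outputs a point $u^*\in\F^k$ determined by its coins and a value $\sigma^*$. If the claim is true, the honest prover always obtains $\sigma^*=S(u^*)$. For any fixed $S$ for which the claim is false, every prover avoids rejection and obtains $\sigma^*=S(u^*)$ with probability at most $kD/|\F|$.

\emph{The plane test} (\citealp{RS}; for explicit constants see \citealp[Theorem 1]{MR}, with the subfield equal to $\F$). For $\psi:\F^\ell\to\F$ and $p,p',p''\in\F^\ell$, let $A_\psi(p,p',p'')$ be the largest fraction of $\F^2$ on which $(\xi,\zeta)\mapsto\psi(p+\xi p'+\zeta p'')$ agrees with a bivariate polynomial of degree at most $\ell$. There is an absolute constant $C$ such that, for $\ell\ge3$ and independent uniform $p,p',p''$,
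\begin{equation}\label{eq:ldt}
\E A_\psi(p,p',p'')\le\max_{\deg Q\le\ell}\Pr_z[Q(z)=\psi(z)]+C\ell^C|\F|^{-1/C}.
\end{equation}
Triples with linearly dependent $p',p''$ have probability at most $2/|\F|$ and are absorbed in the last term.

\subsection{Proof of Lemma~\ref{lem:protocol}}

\emph{Step 1: one equation for all three claims.}
Let $I(g)$ indicate that $g<t$. Let $I'(g)$ indicate that $g<t$, $a(g)<g$ and $b(g)<g$. By induction on $g$, a function $Q$ agrees with $W_t$ on $\{0,1\}^\ell$ if and only if
\[
\Delta_Q(g):=Q(g)-I(g)+I'(g)\,Q(a(g))\,Q(b(g))=0\quad\text{for all }g\in\{0,1\}^\ell .
\]

Take a NAND circuit of size $\poly(d)$ that computes $(a(g),b(g),I(g),I'(g))$ from $g$. Let $u\in\{0,1\}^k$ list the values on all its wires. Write $u_g,u_a,u_b,u_I,u_{I'}$ for the coordinates corresponding to its input and outputs. Let $\val(u)$ be the product, over its gates, of the polynomial of degree at most three that indicates that the gate is correctly evaluated. For each $g$, exactly one Boolean $u$ has $u_g=g$ and $\val(u)=1$. At all other Boolean $u$ with $u_g=g$, we have $\val(u)=0$.

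For a polynomial $Q$ of degree at most $\ell$, and for $\rho\in\F^\ell$ and $\lambda\in\F^3$, put
\[
S_Q(u)=\val(u)\Bigl[\eq(u_g,\rho)\bigl(Q(u_g)-u_I+u_{I'}Q(u_a)Q(u_b)\bigr)+Q(u_g)\sum_{i=1}^3\lambda_i\eq(u_g,y_i)\Bigr].
\]
Its degree in $u$ is at most $D=3k+3\ell+1$. Let $\widetilde Q$ be the multilinear polynomial that agrees with $Q$ on $\{0,1\}^\ell$. Then
\begin{equation}\label{eq:identity}
\sum_{u\in\{0,1\}^k}S_Q(u)-\sum_{i=1}^3\lambda_iv_i
=\sum_{g\in\{0,1\}^\ell}\eq(g,\rho)\Delta_Q(g)+\sum_{i=1}^3\lambda_i\bigl(\widetilde Q(y_i)-v_i\bigr).
\end{equation}
The right side has degree at most $\ell$ in $(\rho,\lambda)$. It vanishes identically if and only if $\widetilde Q=W_t$ and all three claims are true.

\smallskip\emph{Step 2: the protocol.}
\begin{enumerate}
\item The verifier sends uniform $\rho$ and $\lambda$.
\item The parties run sum-check for the claimed sum $\sum_i\lambda_iv_i$. This produces $u^*$ and $\sigma^*$, unless the verifier rejects.
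\item The verifier sends uniform $q_1,q_2,q_3\in\F^\ell$. Define the linear map $\Phi:\F^6\to\F^\ell$ by
\[
\Phi(\theta)=\theta_1u^*_g+\theta_2u^*_a+\theta_3u^*_b+\theta_4q_1+\theta_5q_2+\theta_6q_3 .
\]
\item The prover sends the coefficients of a polynomial $R$ in six variables, of degree at most $\ell$. The verifier evaluates the formula for $S_Q(u^*)$, substituting $R(e_1),R(e_2),R(e_3)$ for $Q(u^*_g),Q(u^*_a),Q(u^*_b)$, where the $e_i$ are unit vectors. He rejects unless the result is $\sigma^*$.
\item The verifier draws a uniform $\theta\in\F^6$ and accepts if $R(\theta)\in H(\Phi(\theta))$.
\end{enumerate}
All messages are lists of field elements, of polynomial length. If the verifier rejects early, the remaining positions of the transcript are ignored.

\smallskip\emph{Step 3: completeness.}
The honest prover runs sum-check on $S_{W_t}$ and sends $R=W_t\circ\Phi$. If the claims are true, only the last check can fail. Conditional on $(\theta_4,\theta_5,\theta_6)\ne0$, the point $\Phi(\theta)$ is uniform. The rejection probability is therefore at most $\miss_t(H)+|\F|^{-3}$.

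\smallskip\emph{Step 4: few polynomials fit the table.}
Put $\eta=\gamma/(2\Lambda)$ and $M=2\Lambda/\eta$, which is an integer. Assume $|\F|>M\ell/\eta$. Let $\mathcal L$ be the set of polynomials $Q$ of degree at most $\ell$ with $\Pr_z[Q(z)\in H(z)]\ge\eta$. This set depends only on $H$.

We claim that $|\mathcal L|<M$. Otherwise take $M$ of its members and, for each, the set of pairs $(z,Q(z))$ with $Q(z)\in H(z)$. Each set has at least $\eta|\F|^\ell$ elements, two of them share at most $\ell|\F|^{\ell-1}$ elements, and their union has at most $\Lambda|\F|^\ell$ elements. Inclusion--exclusion gives the contradiction
\[
\Lambda\ge M\eta-\frac{M^2\ell}{2|\F|}>\frac{M\eta}2=\Lambda .
\]

\smallskip\emph{Step 5: soundness.}
Suppose that some claim is false. By averaging, we may fix a deterministic prover. Put
\[
H'(z)=H(z)\setminus\{Q(z):Q\in\mathcal L\}.
\]
If the verifier accepts, then one of three events occurs.

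\emph{(i) The checks in the first four stages pass, and $R=Q\circ\Phi$ for some $Q\in\mathcal L$.} Fix $Q\in\mathcal L$. The right side of \eqref{eq:identity} is a nonzero polynomial, so the claimed sum is correct for $S_Q$ with probability at most $\ell/|\F|$. If $R=Q\circ\Phi$, the fourth stage requires $\sigma^*=S_Q(u^*)$. When the claimed sum is incorrect, this has probability at most $kD/|\F|$. A union bound over $\mathcal L$ gives at most $M(\ell+kD)/|\F|$.

\emph{(ii) For some $Q\in\mathcal L$, we have $R\ne Q\circ\Phi$ but $R(\theta)=Q(\Phi(\theta))$.} Since $\theta$ is drawn after $R$ is sent, this has probability at most $M\ell/|\F|$.

\emph{(iii) $R(\theta)\in H'(\Phi(\theta))$.} Order each list. For $1\le i\le\Lambda$, let $\psi_i(z)$ be the $i$th element of $H'(z)$ if it exists, and $z_1^{\ell+1}$ otherwise. A polynomial $Q$ of degree at most $\ell$ satisfies $Q(z)\in H'(z)$ with probability less than $\eta$: the probability is zero if $Q\in\mathcal L$, and it is less than $\eta$ by definition if $Q\notin\mathcal L$. Also, $Q(z)=z_1^{\ell+1}$ with probability at most $(\ell+1)/|\F|$. Thus the maximum in \eqref{eq:ldt}, for $\psi=\psi_i$, is at most $\eta+(\ell+1)/|\F|$.

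For the analysis, generate $\theta$ as $\theta^0+\xi\theta^1+\zeta\theta^2$, where $\theta^0,\theta^1,\theta^2\in\F^6$ and $\xi,\zeta\in\F$ are uniform and independent of everything else. Given all the randomness except $(\xi,\zeta)$, the value $R(\theta)$ is a polynomial of degree at most $\ell$ in $(\xi,\zeta)$. Hence
\[
\Pr\bigl[R(\theta)=\psi_i(\Phi(\theta))\bigr]\le\E A_{\psi_i}\bigl(\Phi(\theta^0),\Phi(\theta^1),\Phi(\theta^2)\bigr).
\]
The last three coordinates of $\theta^0,\theta^1,\theta^2$ form a $3\times3$ matrix, which is singular with probability at most $3/|\F|$. Conditional on $u^*$ and on any choice of $\theta^0,\theta^1,\theta^2$ for which it is invertible, the three images under $\Phi$ are independent and uniform, because $q_1,q_2,q_3$ are. By \eqref{eq:ldt} and a union bound over $i$, event (iii) has probability at most
\[
\Lambda\Bigl(\eta+\frac{\ell+4}{|\F|}+C\ell^C|\F|^{-1/C}\Bigr).
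\]

Adding the three bounds, the acceptance probability is at most
\[
\frac\gamma2+\frac{M(2\ell+kD)+\Lambda(\ell+4)}{|\F|}+\Lambda C\ell^C|\F|^{-1/C}.
\]
The quantities $M,\Lambda,1/\eta,1/\gamma$ and $\kappa$ are $2^{O(d)}$, while $k$ and $D$ are polynomial in $d$. So there is an absolute constant $C'$ such that $\log_2|\F|\ge C'd$ makes this bound at most $\gamma$, and also ensures $|\F|>M\ell/\eta$ and $|\F|\ge\kappa$.

Finally, take the least $j$ with $2\cdot3^j\ge C'd$. The polynomial $X^{2\cdot3^j}+X^{3^j}+1$ is irreducible over $\F_2$. It provides a field of the required size, with efficient arithmetic, whose elements are exactly the binary strings of length $2\cdot 3^j$.\qed

\subsection{Proof of Theorem~\ref{thm:hard}}

The test in Section~\ref{sec:test} is deterministic. It computes polynomially many products of forecasts and runs the verifier once, so it is efficient. Part (1) was noted there. Each $H^f_t$ is a list table, since at most $\Lambda$ values can have conditional probability at least $1/\Lambda$.

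\smallskip\emph{The test accepts the truth.}
Let $s$ be drawn from $P_f$, and condition on $(x,t,z)$ with $x$ valid. If $W_t(z)\notin H^f_t(z)$, then $v=W_t(z)$ has conditional probability less than $1/\Lambda$. So the probability that $v$ is correct and the test rejects is at most $1/\Lambda$.

Now condition also on some $v\ne W_t(z)$. By \eqref{eq:step}, whatever two values begin $\pi$, one of the three claims about $W_{t-1}$ is false. Write
\[
P_f(\pi\mid x,t,z,v)=B_f(\pi)\,C_f(\pi),
\]
where $B_f(\pi)$ is the product of the probabilities of the prover's bits. Consider the randomized prover who draws each of those bits from $f$, given the preceding string. Against fair coins, this prover produces $\pi$ with probability $B_f(\pi)2^{-J}$. The table $H^f_{t-1}$ does not depend on $\pi$. By Lemma~\ref{lem:protocol}(2),
\[
\sum_{\pi\text{ satisfying (b) and (c)}}B_f(\pi)C_f(\pi)\le\kappa\sum_{\pi\text{ satisfying (b)}}B_f(\pi)2^{-J}\le\kappa\gamma .
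\]
The total probability of rejection is at most $1/\Lambda+\kappa\gamma=2^{-d}$. This proves part (2) with $c=1/(2K_0)$.

\smallskip\emph{A successful expert lists the whole computation.}
Fix $x$ and $t\in\{1,\dots,N\}$. Let $\nu_t$ be the following distribution of $s$. Draw $z$ uniformly and set $v=W_t(z)$. Generate $\pi$ using the two correct initial values, the honest prover and fair coins. Set the unused bits to zero. This distribution does not depend on the expert's theory.

Fix any theory $f$ and draw $s$ from $\nu_t$. Condition (a) holds with probability $\miss_t(H_t^f)$. By Lemma~\ref{lem:protocol}(1), condition (b) fails with probability at most $\miss_{t-1}(H^f_{t-1})+1/\kappa$.

For condition (c), fix $z$. The honest prover's messages are functions of earlier coins. So $C_f(\pi)$ is the probability of the coin sequence in the process that uses those messages and draws the coins from $f$. These probabilities sum to one over the $2^J$ coin sequences, and hence $\E[2^JC_f(\pi)]=1$ under fair coins. By Markov's inequality, (c) fails with probability at most $1/\kappa$. Therefore
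\begin{equation}\label{eq:telescope}
\E_{s\sim\nu_t}r(f,s)\ge\miss_t(H_t^f)-\miss_{t-1}(H^f_{t-1})-2/\kappa .
\end{equation}

Suppose that $(f_\omega)$ has failure probability at most $1/(8N)$. Average \eqref{eq:telescope} over $\omega$ and sum over $t$. Since $\miss_0(H_0^f)=0$ and $N\le2^d$,
\begin{equation}\label{eq:final}
\E_\omega\miss_N(H_N^{f_\omega})\le N\Bigl(\frac1{8N}+\frac2\kappa\Bigr)\le\frac14 .
\end{equation}

\smallskip\emph{Deciding the instance.}
Assume that a strategy as in part (3) exists. Given an instance with $N=2^\ell$ gates, pad it to a length $d$ for which $n=d^{K_0}$ is large enough for the assumption to apply and satisfies $n^{c'}\ge\ell+3$. This increases its length only polynomially. At horizon $n$ the failure probability is at most $1/(8N)$, so \eqref{eq:final} holds.

Consider the protocol of Lemma~\ref{lem:protocol} at stage $t=N$, with all three claims equal to $W_N(1,\dots,1)=1$. This is the statement that $w(N-1)=1$. If it is true, then by \eqref{eq:final} there is a seed $\omega$ for which the honest prover, with the table $H_N^{f_\omega}$, is accepted with probability at least $3/4-1/\kappa>1/2$. If it is false, then for every seed every prover is accepted with probability at most $\gamma<1/2$.

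For a given seed, the largest acceptance probability can be computed exactly by a depth-first traversal of the protocol tree, maximizing over the prover's bits and averaging over coins. The tree has polynomial depth. The membership query at a leaf is answered by polynomially many calls to the expert's algorithm, each of which uses polynomial space. Enumerating the seeds then decides whether $w(N-1)=1$ in polynomial space. This problem is $\EXP$-complete, so $\PSPACE=\EXP$.\qed

\end{document}
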